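\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bra}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\title[Binomials in radicals]{Binomials in radicals and the commutator subgroup of a maximal pro-$p$ Galois group}
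\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime, let $F$ be a field of characteristic different from $p$ containing all roots of unity, and let $E$ be the field generated over $F$ by the non-nested radicals of $p$-power order. The Bogomolov--Positselski conjecture predicts that the commutator subgroup of $G_F(p)$ is a free pro-$p$ group, or equivalently that every cyclic algebra $(\alpha,\beta)_E$ of degree $p$ splits. We prove, for every such $F$, that $(\alpha,\beta)_E$ splits whenever each of $\alpha$ and $\beta$ is a sum of two radicals. Hence the subgroups of the commutator subgroup which are detected by such sums are free, and one of them generates it as a normal subgroup of $G_F(p)$. The proof rests on a rigidity theorem for modular symbols, which we obtain by sieving in $\SL_2(\Z)$. We do not prove the conjecture in full.
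\end{abstract}

\maketitle

\section{Introduction}

A sum of two radicals, a \emph{binomial}, is the oldest irrational quantity after the radicals themselves. Much of Book X of Euclid's \emph{Elements} is devoted to binomials and to their square roots, which are the first nested radicals. Galois theory allows one to ask what structure remains once all the non-nested radicals have been adjoined to a field. S.~K.~Chebolu, J.~Min\'a\v{c} and C.~Quadrelli determined when nothing remains: for $p$ odd, the maximal $p$-extension of a field containing the $p$th roots of unity is generated by non-nested radicals if, and only if, the field is $p$-rigid \cite[\S4.2]{CMQ}. For all other fields one expects the nested radicals to satisfy no Galois-theoretic relation at all. In this paper we show that the $p$th roots of binomials behave as this expectation requires.

Throughout, $p$ is a prime and $F$ is a field of characteristic different from $p$ which contains all roots of unity. For instance, $F$ may be any extension of $\mathbb{C}$. Let $F(p)$ be the maximal $p$-extension of $F$, and put $G=G_F(p)=\Gal(F(p)/F)$. A \emph{radical} is a non-zero $x\in F(p)$ such that $x^{p^m}\in F$ for some $m$. Let $E$ be the field generated by all the radicals. By Kummer theory,
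\[N:=\Gal(F(p)/E)=[G,G].\]
The conjecture of F.~Bogomolov \cite{Bo}, in the form given to it by L.~Positselski \cite{Po}, says that $N$ is a free pro-$p$ group. By the Merkurjev--Suslin theorem, this means that the cyclic algebra $(\alpha,\beta)_E$ of degree $p$ splits for all non-zero $\alpha,\beta\in E$.

Every element of $E$ is a sum of radicals, and a single radical is a $p$th power in $E$. The first case of the conjecture therefore concerns the \emph{binomials}, i.e., the non-zero sums of two radicals. We settle this case.

\begin{thmA}
Let $F$ be any field of characteristic different from $p$ containing all roots of unity. If $\alpha,\beta\in E$ are binomials, then $(\alpha,\beta)_E$ splits.
\end{thmA}

Let $B\subseteq H^1(N,\F_p)$ be the span of the Kummer classes of the binomials. Theorem~A says that the cup product vanishes identically on $B$. This space is large: it contains all the $G$-invariant classes, so that it meets every non-zero $G$-submodule of $H^1(N,\F_p)$ (Proposition~\ref{prop:socle}). In group-theoretic terms we obtain the following.

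\begin{thmB}
Let $H$ be a closed subgroup of $N$ such that the restriction map $B\to H^1(H,\F_p)$ is onto. Then $H$ is a free pro-$p$ group. There is such a subgroup for which this map is bijective, and its conjugates in $G$ generate $N$ topologically.
\end{thmB}

Positselski proved the conjecture for global fields, and he showed that it follows from a Koszul property of Galois cohomology \cite{Po}. Further criteria were given by Quadrelli and Th.~Weigel \cite{QW} and by J.~Feuerpfeil \cite{Fe}. The conjecture holds for groups of elementary type \cite[Thm.~1.2]{QW}. Since P.~Pstr\k{a}gowski has recently proved the Elementary Type Conjecture \cite{Ps}, it is now known whenever $G$ is finitely generated. None of these results settles it for $\mathbb{C}(s_1,s_2)$. Theorems~A and~B require no finiteness or arithmetic hypothesis. On the other hand, they do not reach sums of three or more radicals, and so they fall short of the whole conjecture (see Remark~\ref{rem:open}).

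The closest earlier work lies in the theory of polylogarithms. The Kummer classes of binomials are the Galois counterparts of the classical polylogarithms \cite{NW}, and Theorem~A is a Galois analogue of the surjectivity, in depth two, in A.~Goncharov's depth conjecture. S.~Charlton, H.~Gangl, D.~Radchenko and D.~Rudenko proved that surjectivity in all depths for \emph{quadratically closed} fields \cite{CGRR}. They extract square roots of an argument, use the distribution relations, and invert a Vandermonde matrix. Our Lemma~\ref{lem:rich} is a form of their idea. Over a general field those roots are missing, and the main task of this paper is to do without them. We use the roots of unity of $F$ instead. Together with the method of tame symbols of R.~Sharifi and A.~Venkatesh \cite{SV}, they turn Theorem~A into a problem on the Farey tessellations of an arbitrary family of sublattices of $\Z^2$. We solve this problem in Theorem~\ref{thm:rigid}.

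In Section~\ref{sec:prel} we collect facts on symbols and locate $B$ inside $H^1(N,\F_p)$. In Section~\ref{sec:rigid}, which involves no field theory, we prove the rigidity theorem. In Section~\ref{sec:proof} we deduce Theorems~A and~B.

\section{Preliminaries}\label{sec:prel}

\subsection{Maximal pro-$p$ Galois groups}
For a field $L$ we write $\dot L=L\smallsetminus\{0\}$. Let $H\leq G$ be a closed subgroup, with fixed field $L$. Then $H=G_L(p)$, and Kummer theory identifies $H^1(H,\F_p)$ with $\dot L/\dot L^p$. We write $[a]$ for the class of $a$. By the Merkurjev--Suslin theorem \cite[Ch.~8]{GS},
\begin{equation}\label{eq:MS}
K_2(L)/p\cong H^2(H,\F_p)\cong\bra(L)[p],
\end{equation}
where $\{a,b\}$ corresponds to $[a]\cup[b]$ and to the class of $(a,b)_L$. A pro-$p$ group $H$ is free if, and only if, $H^2(H,\F_p)=0$ \cite[Ch.~III]{NSW}.

\subsection{Symbols}
Fix primitive roots of unity $\zeta_{p^m}$ with $\zeta_{p^{m+1}}^p=\zeta_{p^m}$.

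\begin{lem}\label{lem:omega}
If $(\alpha,\beta)_E$ does not split, then there is a homomorphism $\omega\colon K_2(E)\to\Z_p$ with $\omega\{\alpha,\beta\}\neq0$. Every homomorphism $K_2(E)\to\Z_p$ kills the symbols which have a radical as an entry.
\end{lem}

\begin{proof}
The classes $(a,b)_m\in\bra(E)$ of the cyclic algebras of degree $p^m$ are Steinberg symbols, and $p\,(a,b)_{m+1}=(a,b)_m$. Hence the classes $(\alpha,\beta)_m$ generate a copy of $\Q_p/\Z_p$. Being divisible, this subgroup is the image of a retraction $\rho$ of $\bra(E)$. Put
\[\omega\{a,b\}=\big(\rho(a,b)_m\big)_m\in\varprojlim_m\,(\Q_p/\Z_p)[p^m]\cong\Z_p .\]
For the last statement, note that a radical is a $p^m$th power in $E$ for every $m$.
\end{proof}

We normalize the tame symbol along a curve $C$ by $\partial_C\{f,g\}=g|_C$, for $f$ a uniformizer and $g$ a unit along $C$.

\begin{lem}\label{lem:torus}
Let $k$ be a field. If $\theta\in K_2(k(x,y))$ has trivial tame symbol along every curve of $\operatorname{Spec}k[x^{\pm1},y^{\pm1}]$, then $\theta$ is a sum of symbols whose first entries lie in $\dot k\cup\{x,y\}$.
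\end{lem}

\begin{proof}
For any field $L$ one has Milnor's exact sequence \cite[\S7.2]{GS}
\[0\to K_2(L)\to K_2(L(y))\to\bigoplus_\pi\big(L[y]/\pi\big)^\times\to0,\]
where $\pi$ runs over the monic irreducible polynomials. With $L=k(x)$ it gives $\theta=\theta_0+\{y,f\}$, where $\theta_0\in K_2(k(x))$ and $f\in k(x)^\times$. Let $\pi\in k[x]$ be monic and irreducible, $\pi\neq x$. The tame symbol of $\theta$ along $\pi=0$ is $\partial_\pi(\theta_0)\,y^{-\ord_\pi f}$. It is trivial, so $\partial_\pi(\theta_0)=1$. Now apply the sequence to $\theta_0$.
\end{proof}

\subsection{The module of binomials}

\begin{prop}\label{prop:socle}
One has $H^1(N,\F_p)^G\subseteq B$.
\end{prop}

\begin{proof}
The group $G/N$ is a product of copies of $\Z_p$, so $H^2(G/N,\F_p)=\bigwedge^2(\dot F/\dot F^p)$. By the five-term exact sequence, the transgression maps $H^1(N,\F_p)^G$ isomorphically onto the kernel of the inflation to $H^2(G,\F_p)$. By \eqref{eq:MS}, this kernel is spanned by the elements $[a]\wedge[1-a]$.

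Suppose that $[a]\wedge[1-a]\neq0$. Let $x^p=a$, $y^p=1-a$ and $\zeta=\zeta_p$. Choose $\sigma,\rho\in G$ with $\sigma x=\zeta x$, $\sigma y=y$, $\rho x=x$ and $\rho y=\zeta y$. The element $\beta=\prod_{i=1}^{p-1}(1-\zeta^ix)^i$ satisfies
\[\sigma\beta/\beta=\big((1-x)/y\big)^p,\qquad\rho\beta=\beta .\]
Thus the class of $\beta$ over $F(x,y)$ is $G$-invariant. The same formulas show that $\sigma$ and $\rho$ do not commute on $\sqrt[p]{\beta}$. Hence $[\beta]\in B$ is a non-zero $G$-invariant class.

Its transgression is inflated from $\Gal(F(x,y)/F)$. It is therefore inflated from the quotient $\Z_p^2$ of $G/N$ cut out by the $p$-power roots of $a$ and $1-a$. So it is a non-zero multiple of $[a]\wedge[1-a]$.
\end{proof}

\begin{cor}
Every non-zero $G$-submodule of $H^1(N,\F_p)$ meets $B$ non-trivially. For $p$ odd, $F$ is $p$-rigid if, and only if, $B=0$.
\end{cor}

\begin{proof}
A pro-$p$ group has a non-zero fixed vector in every non-zero discrete $\F_p$-module. This gives the first claim, and shows that $B=0$ if, and only if, $E=F(p)$. Now apply \cite[\S4.2]{CMQ}.
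\end{proof}

\section{Rigid families of binary forms}\label{sec:rigid}

Let $\cP$ be a set containing all but finitely many primes. For each $\ell\in\cP$ let $\Lambda_\ell\subset\Z^2$ be an \emph{arbitrary} subgroup of index $\ell$. If $d$ is a product of distinct primes of $\cP$, put $\Lambda_d=\bigcap_{\ell\mid d}\Lambda_\ell$, with $\Lambda_1=\Z^2$.

Let $V$ be a $\Q$-vector space and let $n\geq0$. For each line in $\Q^2$, suppose given a binary form of degree $n$ with coefficients in $V$. We write $P_v$ for the form attached to the line through $v$.

\begin{thm}\label{thm:rigid}
Assume that
\begin{equation}\label{eq:hyp}
P_v(w)=P_w(w)\qquad\text{for every basis $(v,w)$ of every $\Lambda_d$.}
\end{equation}
Then all the forms $P_v$ are equal.
\end{thm}

We first show that $P$ is constant along most edges of the Farey tessellation of each $\Lambda_r$ with $r=1$ or $r\in\cP$. This gives $P$ boundary values almost everywhere on $\PP^1(\R)$, and they do not depend on $r$. We then let $r$ tend to infinity. All implied constants depend only on $n$ and $\cP$.

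\subsection{Live edges}
Let $r=1$ or $r\in\cP$. An \emph{edge} is a basis $e=(v,w)$ of $\Lambda_r$, and $v,w$ are its \emph{vertices}.

\begin{defi}
The edge $(v,w)$ is \textbf{live} if $P_v\neq P_w$, and \textbf{dead} otherwise. A vector of $\Lambda_r$ is \textbf{rich} if it lies in $\Lambda_\ell$ for more than $n$ primes $\ell\in\cP\smallsetminus\{r\}$.
\end{defi}

\begin{lem}\label{lem:rich}
An edge with a rich vertex is dead.
\end{lem}

\begin{proof}
Let $(v,w)$ be an edge with $v\in\Lambda_\ell$ and $\ell\neq r$. Put $u=v+\ell w$. Then $(v,u)$ is a basis of $\Lambda_{r\ell}$ and $(w,u)$ is a basis of $\Lambda_r$. By \eqref{eq:hyp}, $P_v(u)=P_u(u)=P_w(u)$. If $v$ is rich, the form $P_v-P_w$ thus vanishes on more than $n$ lines, so it is zero.
\end{proof}

For an edge $e=(v,w)$, let $I(e)\subset\PP^1(\R)$ be the arc of lines through $(1-t)v+tw$ with $0<t<1$. Let $\nu_e$ be the measure $dt$ on this arc. The \emph{descendants} of $e$ are the edges
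\[e\gamma=(av+cw,\;bv+dw),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z),\quad a,b,c,d\geq0 .\]
Put $q_1=a+c$ and $q_2=b+d$. The \emph{height} of $e\gamma$ is $h=\max(q_1,q_2)$. In the coordinate $t$, the arc $I(e\gamma)$ is the interval $(c/q_1,d/q_2)$, of length $1/(q_1q_2)$. If $t'$ is the coordinate of $e\gamma$, then $dt/dt'=((1-t')q_1+t'q_2)^{-2}$. Therefore
\begin{equation}\label{eq:dist}
\nu_e\geq h^{-2}\,\nu_{e\gamma}.
\end{equation}

\subsection{Live edges are scarce}
We use two known results. The first is the case $\SL_2$ of \cite[Thm.~3.2]{NS}. Here $\|\gamma\|$ is the largest absolute value of an entry of $\gamma$.

\begin{fact}\label{fact:count}
There are $\eta>0$ and a function $X(H)\ll H^2$ such that, uniformly in $q\geq1$ and $\gamma_0\in\SL_2(\Z/q\Z)$,
\[\#\{\gamma\in\SL_2(\Z):\|\gamma\|\leq H,\ \gamma\equiv\gamma_0\bmod q\}=\frac{X(H)}{|\SL_2(\Z/q\Z)|}+O(H^{2-\eta}).\]
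\end{fact}

The second is Selberg's upper bound sieve \cite[Ch.~6]{IK}.

\begin{fact}\label{fact:sieve}
Let $\Pi$ be a squarefree integer, and let $A_\ell$ be subsets of a finite set $A$, indexed by the primes $\ell\mid\Pi$. For $q\mid\Pi$ write $|\bigcap_{\ell\mid q}A_\ell|=g(q)X+R_q$, where $g$ is multiplicative and $0<g(\ell)<1$. Then, for every $D>1$,
\[\Big|A\smallsetminus\bigcup_\ell A_\ell\Big|\leq\frac XJ+\sum_{q\mid\Pi,\ q<D}3^{\#\{\ell\,:\,\ell\mid q\}}|R_q|,\qquad J=\sum_{q\mid\Pi,\ q<\sqrt D}\ \prod_{\ell\mid q}\frac{g(\ell)}{1-g(\ell)} .\]
\end{fact}

\begin{lem}\label{lem:count}
For $H\geq2$, an edge has $O\big(H^2(\log H)^{-5/2}\big)$ live descendants of height at most $H$.
\end{lem}

\begin{proof}
We may assume that $H$ is large. Let $e\gamma=(v',w')$ be live. Then one of the edges $(v',v'+w')$ and $(v'+w',w')$ is live as well. By Lemma~\ref{lem:rich}, none of $v'$, $w'$, $v'+w'$ is rich.

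Let $A=\{\gamma\in\SL_2(\Z):\|\gamma\|\leq H\}$. For $\ell\in\cP\smallsetminus\{r\}$, let $A_\ell$ be the set of $\gamma\in A$ for which one of the three vectors above lies in $\Lambda_\ell$. A matrix giving a live descendant lies in at most $3n$ of the sets $A_\ell$. Fix a prime $M\geq18n+1$. Then there is a set $C$ of $M-1-3n$ non-zero classes modulo $M$ such that $\gamma\notin A_\ell$ whenever $\ell\bmod M\in C$. The number of possible sets $C$ is bounded, so we may fix $C$. Note that $|C|\geq\frac56(M-1)$.

Put $z=H^{\eta/100}$. Let $\Pi$ be the product of the primes $\ell\in\cP\smallsetminus\{r\}$ with $5\leq\ell<z$ and $\ell\bmod M\in C$. For such an $\ell$, the edge $e$ is a basis of $\Z^2/\ell\Z^2$, and in this basis $\Lambda_\ell$ defines a line of $\F_\ell^2$. One has $\gamma\in A_\ell$ exactly when $\gamma$ maps one of three given lines to that line. Hence Fact~\ref{fact:count} gives the hypothesis of Fact~\ref{fact:sieve}, with
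\[g(\ell)=\frac3{\ell+1},\qquad X\ll H^2,\qquad R_q\ll q^3H^{2-\eta}.\]
Take $D=z^{16}$. The sum of the remainders is $O(D^5H^{2-\eta})=O(H^{2-\eta/5})$.

To estimate $J$, form a random divisor $q$ of $\Pi$ by including each $\ell$ independently with probability $g(\ell)$. Then $J\prod_\ell(1-g(\ell))$ is the probability that $q<z^8$. The mean of $\log q$ is $\sum_\ell g(\ell)\log\ell\leq4\log z$, so this probability is at least $1/2$. By Mertens' theorem for arithmetic progressions,
\[J^{-1}\leq2\prod_{\ell\mid\Pi}\Big(1-\frac3{\ell+1}\Big)\ll(\log z)^{-3|C|/(M-1)}\ll(\log H)^{-5/2}.\]
The omission of $r$ changes the product by a factor of at most $2$, so the bound is uniform in $r$.
\end{proof}

\begin{prop}\label{prop:scarce}
There is a function $\epsilon(H)\to0$, independent of $r$ and $e$, with the following property. The union of the arcs of the live descendants of $e$ of height at least $H$ has $\nu_e$-measure at most $\epsilon(H)$.
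\end{prop}

\begin{proof}
Consider the live descendants with $2^j\leq h<2^{j+1}$, where $j\geq1$, and put $q=\min(q_1,q_2)$.

If $q<2^jj^{-5/4}$, the arc lies within $1/(2^jq)$ of a fraction in $[0,1]$ with denominator $q$. The union of these arcs has measure at most
\[\sum_{q<2^jj^{-5/4}}\frac{2(q+1)}{2^jq}\leq4j^{-5/4}.\]
The other arcs have length at most $4^{-j}j^{5/4}$, and by Lemma~\ref{lem:count} there are $O(4^jj^{-5/2})$ of them. So the total measure for a given $j$ is $O(j^{-5/4})$, which is summable.
\end{proof}

\subsection{Boundary values}
We give $\PP^1(\R)$ its angular distance and measure. An irrational point $\xi\in I(e)$ determines its Stern--Brocot chain $e=e_0,e_1,e_2,\ldots$. If $e_i=(v',w')$, then $e_{i+1}$ is the one of $(v',v'+w')$ and $(v'+w',w')$ whose arc contains $\xi$. The heights tend to infinity, and consecutive edges share a vertex. By Proposition~\ref{prop:scarce}, for almost every $\xi$ the edges $e_i$ are eventually dead. Then $P$ is eventually constant on their vertices. We call this constant $f(\xi)$.

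\begin{lem}\label{lem:indep}
Outside a null set, $f(\xi)$ depends neither on $e$ nor on $r$.
\end{lem}

\begin{proof}
There are only countably many pairs $(r,e)$. Almost every real number has unbounded partial quotients \cite{Kh}. So for almost every $\xi$ there are primitive vectors $u_i\in\Z^2$, with $|u_i|\to\infty$, whose lines are at distance $o(|u_i|^{-2})$ from $\xi$.

Let $e$ be an edge of any $\Lambda_r$ with $\xi\in I(e)$. In the coordinate $t$ of $e$, the line of $u_i$ is a fraction with denominator $O(|u_i|)$, at distance $o(|u_i|^{-2})$ from $\xi$; here the constants depend on $e$. By Legendre's criterion \cite{Kh}, for large $i$ it is a convergent of $\xi$, hence the line of a vertex of the chain. So $f(\xi)$ is the eventual value of $P_{u_i}$, whatever $e$ is.
\end{proof}

Thus $f$ is a measurable function on $\PP^1(\R)$, defined almost everywhere, with countably many values. It sees every one of the forms $P_v$, and it does so uniformly.

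\begin{lem}\label{lem:shadow}
There are an integer $Q\geq1$ and a number $\delta>0$, independent of $r$, such that for every edge $e=(v,w)$:
\begin{itemize}
\item[(a)] $P_{w+jv}=P_v$ for some $j$ with $0\leq j<Q$;
\item[(b)] $\nu_e\{\xi:f(\xi)=P_v\}\geq\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Fix an integer $H\geq2$ with $\epsilon(H)\leq1/2$, and put $m=(n+1)H^2$. Let $Q$ be the product of the first $2m+1$ primes of $\cP$ exceeding $H$, and put $\delta=1/(2Q^2)$. At least $2m$ of these primes differ from $r$, and we consider only those.

\medskip
\emph{1st case: $v\notin\Lambda_\ell$ for at least $m$ of the primes.} Distribute $m$ such primes among the pairs $(a,b)$ with $0\leq a<H$ and $1\leq b\leq H$, giving $n+1$ to each pair. If $\ell$ is given to $(a,b)$, then $bv$ generates $\Z^2/\Lambda_\ell$. So the condition $av+b(w+jv)\in\Lambda_\ell$ holds for $j$ in one class modulo $\ell$. By the Chinese remainder theorem there is a $j$, with $0\leq j<Q$, for which all the vectors $av+b(w+jv)$ are rich.

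Put $e'=(v,w+jv)$. By Lemma~\ref{lem:rich}, every descendant of $e'$ of height less than $H$ is dead. This applies to $e'$ itself, which proves (a). By Proposition~\ref{prop:scarce}, the whole chain starting at $e'$ is dead for all $\xi$ in a set of $\nu_{e'}$-measure at least $1/2$. On this set $f=P_v$. As $e'$ is a descendant of $e$ of height at most $Q$, (b) follows from \eqref{eq:dist}.

\medskip
\emph{2nd case: $v\in\Lambda_\ell$ for at least $m$ of the primes.} Then $v$ is rich, so $P_w=P_v$ and (a) holds with $j=0$. For these primes $w\notin\Lambda_\ell$. So the first case applies to the edge $(w,v)$, which has the same arc and the same measure as $e$. This gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
By Lemma~\ref{lem:shadow}(b) with $r=1$, the function $f$ takes each value $P_v$ on a set of positive measure. Suppose, for contradiction, that there are two distinct values $P'$ and $P''$ with this property.

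For each $r\in\cP$ choose a reduced basis $(v,w)$ of $\Lambda_r$. Thus $v$ is a shortest non-zero vector, and the angle between $v$ and $w$ lies in $[\pi/3,2\pi/3]$. Put $\kappa_r=|w|/|v|\geq1$.

\medskip
\emph{1st case: $\kappa_r$ is unbounded.} Take a sequence of primes $r$ along which $\kappa_r\to\infty$ and the line of $v$ converges to some $\xi_0$. Parametrize the lines other than $\R v$ by $w+tv$, with $t\in\R$. On the arc $j<t<j+1$ of the edge $(w+jv,w+(j+1)v)$, the measure of that edge is $dt$.

Let $i\in\Z$. Apply Lemma~\ref{lem:shadow}(a) to the edge $(v,w+iv)$, and then (b) to the resulting edge $(w+jv,w+(j+1)v)$. We find that $\{f=P_v\}$ has $dt$-measure at least $\delta$ in $[i,i+Q]$. Hence it fills a proportion at least $\delta/(2Q)$ of every $t$-interval of length at least $2Q+2$.

By Lebesgue's density theorem there is a closed arc $J$, not containing $\xi_0$, with two properties. The set $\{f\neq P'\}$ fills an angular proportion less than $\delta/(4Q)$ of $J$, and the squared sine of the angle to $\xi_0$ varies on $J$ by a factor less than $2$. If $\varphi$ is the angle between $v$ and $w+tv$, then
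\[\Big|\frac{dt}{d\varphi}\Big|=\frac{|\det(v,w)|}{|v|^2\sin^2\varphi},\qquad\frac{|\det(v,w)|}{|v|^2}\geq\frac{\sqrt3}2\,\kappa_r .\]
So the $t$-length of $J$ tends to infinity, and for large $r$ the set $\{f\neq P'\}$ fills a $dt$-proportion less than $\delta/(2Q)$ of $J$. Therefore $P_v=P'$ for all large $r$ in the sequence. The same argument gives $P_v=P''$, a contradiction.

\medskip
\emph{2nd case: $\kappa_r$ is bounded.} The arcs of the edges $e^\pm=(v,\pm w)$ cover $\PP^1(\R)$ except for two points. On them, the densities of $\nu_{e^\pm}$ with respect to angular measure lie between $C^{-1}$ and $C$, for some $C$ independent of $r$. Fix $H$ such that $2C\epsilon(H)$ is less than the measures of both $\{f=P'\}$ and $\{f=P''\}$.

If all the descendants of $e^+$ and $e^-$ of height less than $H$ were dead, then $f$ would equal $P_v$ outside a set of measure at most $2C\epsilon(H)$. This is impossible. So each $\Lambda_r$ has a live edge $(v_r,w_r)$ among these descendants. By Lemma~\ref{lem:shadow}(b) and \eqref{eq:dist}, $f$ takes each of the values $P_{v_r}$ and $P_{w_r}$ on a set of measure at least $\delta/(CH^2)$. Only finitely many values can do so. Hence one and the same non-zero form equals $P_{v_r}-P_{w_r}$ for infinitely many $r$.

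By \eqref{eq:hyp}, this form vanishes at $v_r$ and at $w_r$. It has only finitely many zeros in $\PP^1(\Q)$. So there are primitive $v_0,w_0\in\Z^2$ such that, for infinitely many $r$, one has $v_r=a_rv_0$ and $w_r=b_rw_0$ with $a_r,b_r\in\Z$. Now $r=|a_rb_r\det(v_0,w_0)|$ is prime, so $\{|a_r|,|b_r|\}=\{1,r\}$ when $r$ is large. But $|v_r|$ and $|w_r|$ both lie between $|v|$ and $H\kappa_r|v|$, so their ratio is bounded above and below. This contradiction proves the theorem.\qed

\section{Splitting the binomial symbols}\label{sec:proof}

\subsection{The generic case}
Let $k$ be a field of characteristic different from $p$ containing all roots of unity. In this subsection $F=k(s_1,s_2)$ is a rational function field.

\begin{prop}\label{prop:generic}
If $x^{p^m}=s_1$ and $y^{p^m}=s_2$, then $(1-x,1-y)_E$ splits.
\end{prop}

By Lemma~\ref{lem:omega}, it is enough to fix a homomorphism $\omega\colon K_2(E)\to\Z_p$ and to show that $\omega\{1-x,1-y\}=0$.

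Choose compatible $p$-power roots of $s_1$ and $s_2$. They define monomials $s^u\in E$ for $u\in\Z[1/p]^2$. Let $T_m$ be the torus over $k$ with character group $p^{-m}\Z^2$, so that $k(T_m)\subset E$. Let $\mu'\subset\dot k$ be the group of roots of unity of order prime to $p$. It is uniquely $p$-divisible, so
\[\Theta:=\Hom(\Z[1/p]^2,\mu')=\Hom(p^{-m}\Z^2,\mu')\qquad\text{for all }m.\]
Let $Z_m\subset T_m(k)$ consist of the homomorphisms $p^{-m}\Z^2\to\dot k$ which map $\Z^2$ into $\mu'$. Then $Z_m=\Theta\times(\Z/p^m\Z)^2$, where
\[(\tau,\lambda)(u/p^m)=\tau(u/p^m)\,\zeta_{p^m}^{\,u\cdot\lambda}\qquad(u\in\Z^2).\]
For a primitive $v\in\Z^2$ and $z\in Z_m$, consider the binomial
\[\langle v,z\rangle=1-z(v/p^m)^{-1}s^{v/p^m}.\]
It defines a curve $C(v,z)\subset T_m$ through $z$. This curve is isomorphic to $\mathbb{G}_m$, and it does not change when $v$ is replaced by $-v$.

Let $\cP$ be the set of primes different from $p$ and from the characteristic. Call a pair $(v,w)$ of primitive vectors \emph{admissible} if $\det(v,w)$ is non-zero and has all its prime factors in $\cP$. In that case put
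\[\Theta(v,w)=\{\tau\in\Theta:\tau(v)=\tau(w)=1\}.\]
This group has order $|\det(v,w)|$. The curves $C(v,z)$ and $C(w,z)$ meet transversally, exactly at the points $z\tau$ with $\tau\in\Theta(v,w)$.

The next lemma adapts the tame symbol computation of \cite{SV}.

\begin{lem}\label{lem:symbol}
There are functions $\mu_v\colon Z_m\to\Z_p$, depending only on the line of $v$, such that $\mu_{(1,0)}=0$ and
\begin{equation}\label{eq:mu}
\omega\{\langle v,z\rangle,\langle w,z\rangle\}=\sum_{\tau\in\Theta(v,w)}(\mu_w-\mu_v)(z\tau)
\end{equation}
for all admissible $(v,w)$ and all $z\in Z_m$.
\end{lem}

\begin{proof}
On the free abelian group generated by these triples $(v,w,z)$ define two homomorphisms
\begin{align*}
\theta(v,w,z)&=\{\langle v,z\rangle,\langle w,z\rangle\}\in K_2(k(T_m)),\\
\Delta(v,w,z)&=\sum_{\tau\in\Theta(v,w)}\big((w,z\tau)-(v,z\tau)\big)\in\Z[\PP^1(\Q)\times Z_m].
\end{align*}
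Let $c$ be an element of this free group. The tame symbols of $\theta(c)$ on $T_m$ are trivial, except along finitely many of the curves $C(v,z)$. Their zeros and poles lie in $Z_m$. The order at $z$ of $\partial_{C(v,z)}\theta(c)$ is minus the coefficient of $(v,z)$ in $\Delta(c)$.

Suppose that $\Delta(c)=0$. Then each of these tame symbols is a unit on $C(v,z)\cong\mathbb{G}_m$. So it is the restriction of some $as^u$, with $a\in\dot k$ and $u\in p^{-m}\Z^2$. Subtracting the symbols $\{\langle v,z\rangle,as^u\}$ from $\theta(c)$, one for each curve, we get an element with no tame symbols on $T_m$. By Lemma~\ref{lem:torus}, $\theta(c)$ is thus a sum of symbols which have a radical as an entry. Hence $\omega\theta(c)=0$.

It follows that $\omega\theta=\omega'\Delta$, for a homomorphism $\omega'$ defined on the image of $\Delta$. This image contains $(w,z)-(v,z)$ whenever $\det(v,w)=\pm1$. Since the Farey graph is connected, it contains these differences for all $v$ and $w$. Put $\mu_v(z)=\omega'\big((v,z)-((1,0),z)\big)$.
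\end{proof}

We now let $m$ vary. Let $\det(v,w)=\pm1$ and $z\in Z_m$. Each of $\langle v,z\rangle$ and $\langle w,z\rangle$ is the product of $p$ binomials of level $m+1$. The $p^2$ pairs of factors are the pairs $(\langle v,z'\rangle,\langle w,z'\rangle)$, where $z'\in Z_{m+1}$ runs over the extensions of $z$. By \eqref{eq:mu},
\[(\mu_w-\mu_v)(z)=\sum_{z'}(\mu_w-\mu_v)(z').\]
By the connectedness of the Farey graph, the same relation holds for each $\mu_v$. So for every $\tau\in\Theta$ the numbers $\mu_v(\tau,\lambda)$ define a $\Z_p$-valued measure $\mu_{v,\tau}$ on $\Z_p^2$.

\begin{lem}\label{lem:vanish}
For every admissible pair $(v,w)$, every $\tau_0\in\Theta$ and every $n\geq0$,
\[\sum_{\tau\in\Theta(v,w)}\int_{\Z_p^2}(w\cdot\lambda)^n\,d(\mu_{w,\tau_0\tau}-\mu_{v,\tau_0\tau})(\lambda)=0 .\]
\end{lem}

\begin{proof}
Fix $c\in\Z/p^m\Z$, and let $\lambda\in(\Z/p^m\Z)^2$ run over the solutions of $w\cdot\lambda=c$. The binomial $\langle w,(\tau_0,\lambda)\rangle$ is the same for all of them. Since $p\nmid\det(v,w)$, the product $v\cdot\lambda$ takes each value in $\Z/p^m\Z$ once. Therefore
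\[\prod_\lambda\langle v,(\tau_0,\lambda)\rangle=1-\tau_0(v)^{-1}s^v\in\dot F,\]
and this element is a radical. Summing \eqref{eq:mu} over $\lambda$ thus gives zero on the left. So the measure $\sum_\tau(\mu_{w,\tau_0\tau}-\mu_{v,\tau_0\tau})$ has zero image under $\lambda\mapsto w\cdot\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $W$ be the space of all functions $\Theta\to\Q_p$. It is a module over $\Q[\Theta]$ by translation. Fix $n\geq0$. Define binary forms $P_v$ of degree $n$, with coefficients in $W$, by
\[P_v(X)\colon\ \tau\longmapsto\int_{\Z_p^2}(X\cdot\lambda)^n\,d\mu_{v,\tau}(\lambda),\qquad X=(X_1,X_2).\]
Lemma~\ref{lem:vanish} says that, for all admissible $(v,w)$,
\begin{equation}\label{eq:sum}
\Big(\sum_{\tau\in\Theta(v,w)}\tau\Big)\cdot\big(P_w(w)-P_v(w)\big)=0 .
\end{equation}

Let $\mathfrak m$ be a maximal ideal of $\Q[\Theta]$. For $\ell\in\cP$ the group $\Theta[\ell]\cong(\Z/\ell\Z)^2$ is not cyclic, so it does not embed in the multiplicative group of the field $\Q[\Theta]/\mathfrak m$. Choose a subgroup $\Theta_\ell$ of order $\ell$ whose elements are congruent to $1$ modulo $\mathfrak m$. Let $\Lambda_\ell\subset\Z^2$ be its annihilator, a subgroup of index $\ell$.

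Take a basis of some $\Lambda_d$, and let $v,w\in\Z^2$ be primitive vectors on the same two lines. The lattice $\Z v+\Z w$ contains $\Lambda_d$. So $(v,w)$ is admissible, and $\Theta(v,w)\subseteq\prod_{\ell\mid d}\Theta_\ell$. The first factor in \eqref{eq:sum} is then congruent to a non-zero integer modulo $\mathfrak m$, so it acts invertibly on the localization $W_{\mathfrak m}$. Hence the images of the forms $P_v$ over $V=W_{\mathfrak m}$ satisfy \eqref{eq:hyp}.

By Theorem~\ref{thm:rigid}, these images all equal $P_{(1,0)}=0$. As $\mathfrak m$ is arbitrary, $P_v=0$ for all $v$. As $n$ is arbitrary, all the moments of the measures $\mu_{v,\tau}$ vanish. These measures are bounded, and polynomials are dense in the continuous functions $\Z_p^2\to\Q_p$. So the measures are zero.

Finally, $1-x=\langle(1,0),z\rangle$ and $1-y=\langle(0,1),z\rangle$ for some $z\in Z_m$. By \eqref{eq:mu}, $\omega\{1-x,1-y\}=0$.
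\end{proof}

\subsection{Proof of Theorem A}
Let $F$ be arbitrary again. Radicals are $p$th powers in $E$, so we may assume that $\alpha=1-x$ and $\beta=1-y$, with radicals $x,y\neq1$. Choose $m$ such that $a=x^{p^m}$ and $b=y^{p^m}$ lie in $F$. Put
\[s_1=a(1+S),\qquad s_2=b(1+T),\qquad\Omega=\bigcup_{j\geq0}E((S^{1/p^j}))((T^{1/p^j})).\]
Then $F'=F(s_1,s_2)$ is a rational function field contained in $F((S))((T))$. By Hensel's lemma, every element of $F((S))((T))$ has all its $p$-power roots in $\Omega$. So $\Omega$ contains the field generated by the radicals over $F'$.

Let $x'=x(1+S)^{1/p^m}$ and $y'=y(1+T)^{1/p^m}$, where the roots have constant term $1$. By Proposition~\ref{prop:generic}, with $k=F$, the algebra $(1-x',1-y')_\Omega$ splits. The quotients $(1-x')/(1-x)$ and $(1-y')/(1-y)$ are power series with constant term $1$, hence $p$th powers. So $(\alpha,\beta)_\Omega$ splits.

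The Brauer group of a field embeds in that of its field of Laurent series. Hence $\bra(E)\to\bra(\Omega)$ is injective, and $(\alpha,\beta)_E$ splits.\qed

\begin{example}
The roots of $a$ and $b$ alone do not suffice. Let $L$ be obtained from $\mathbb{C}(s_1,s_2)$ by adjoining all $p$-power roots of $s_1$ and $s_2$. It embeds in $\mathbb{C}((S))((T))$ in such a way that $1-s_1^{1/p}$ and $1-s_2^{1/p}$ map to $S$ and $T$. So $(1-s_1^{1/p},1-s_2^{1/p})_L$ is a division algebra.
\end{example}

\subsection{Free subgroups of the commutator subgroup}

\begin{proof}[Proof of Theorem B]
Suppose that $B\to H^1(H,\F_p)$ is onto. By Theorem~A, all cup products of classes in $H^1(H,\F_p)$ vanish. By \eqref{eq:MS} they span $H^2(H,\F_p)$. So $H$ is free.

The inclusion $B\subseteq H^1(N,\F_p)$ gives an epimorphism from $N$ onto the Pontryagin dual $B^\vee$. By compactness and Zorn's lemma, there is a minimal closed subgroup $H\leq N$ mapping onto $B^\vee$. By minimality, the kernel of $H\to B^\vee$ lies in every maximal open subgroup of $H$. Hence $H/\Phi(H)\cong B^\vee$, where $\Phi(H)$ is the Frattini subgroup. That is, $B\to H^1(H,\F_p)$ is bijective.

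If the conjugates of $H$ generated a proper closed subgroup of $N$, then some non-zero class in $H^1(N,\F_p)^G$ would vanish on $H$. By Proposition~\ref{prop:socle} this class would lie in $B$, a contradiction.
\end{proof}

\begin{cor}\label{cor:BP}
If $\dot E$ is generated by binomials and $p$th powers, then $[G,G]$ is a free pro-$p$ group.
\end{cor}

\begin{proof}
Apply Theorem~B with $H=N$.
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether the hypothesis of Corollary~\ref{cor:BP} always holds. It is a Galois analogue of the depth one case of Goncharov's depth conjecture. The corollary parallels the result of \cite{CGRR} that this case implies the cofreeness of the Lie coalgebra of polylogarithms modulo weight one, for quadratically closed fields. Without the hypothesis, the cup products involving a class outside $B$ are not controlled by our argument, and we leave the Bogomolov--Positselski conjecture open.
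\end{rem}

\end{document}
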